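\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\p}{\mathfrak p}
\newcommand{\D}{\mathcal D}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}

\title{Quasiminimal Structures without Independent Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haykazyan used independent systems of models to prove that a countable stable
theory with a strongly regular type has arbitrarily large quasiminimal models.
We prove the stronger statement that every locally constructible model over an
uncountable Morley sequence is quasiminimal. The proof is a counting argument
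based on definability of types and does not use forking. We also give short
proofs for his other three constructions.
\end{abstract}

\section{Introduction}

A structure is {\em quasiminimal} when it is uncountable and cannot be split
into two uncountable definable sets. Such structures are central to Zilber's
approach to categoricity beyond first order logic \cite{zilber}. Pillay and
Tanovi\'c \cite{pt} showed that if the cocountable definable sets form a
definable type, then the global heir of that type is strongly regular.
Haykazyan \cite{hay} went in the opposite direction and built quasiminimal
models from a strongly regular type.

The main construction of \cite{hay} gives arbitrarily large quasiminimal models
when the theory is stable. The original proof, which is the only one we know
of, attaches a countable model to each finite subset of a cardinal so as to
form an independent system, following Bays, Hart and Pillay \cite{bhp}. It then
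uses Shelah's lemmas on such systems \cite[XII.2.3]{shelah}, transitivity and
lifting of local atomicity, a local open mapping theorem and symmetry of
forking. This apparatus compensates for the fact that locally atomic models
need not be prime.

We show that all of it can be dropped. Start with an uncountable Morley
sequence and add realisations of locally isolated types, in any order, until a
model is reached. That model is always quasiminimal (Theorem \ref{stable}). To
show that a definable set $P$ stays countable, we count the {\em relations on
$P$} that are definable from the elements added so far. Their number remains
countable by an induction along the construction (Proposition \ref{key}). The
proof consists of Lemma \ref{basis} and Section \ref{stablesec}, and can be
read without the other sections.

The remaining constructions of \cite{hay} concern arbitrary theories, theories
with definable Skolem functions and $\omega$-stable theories. We reprove each
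under its original hypotheses. The bound on the Hanf number in \cite{hay} is a
separate matter, which we do not revisit.

\section{Preliminaries}

Let $T$ be a complete theory in a countable language $L$, with monster model
$\mathfrak C$. Models are elementary submodels of $\mathfrak C$ and tuples are
finite. Throughout, $\p \in S_1(\mathfrak C)$ is a non-algebraic
$\emptyset$-invariant type which is {\em strongly regular} via $x = x$. That
is, for every set $B$ and element $c$, either $c \models \p|_B$ or
$\p|_B \vdash \p|_{Bc}$. This is the setting of \cite{hay}; non-algebraicity is
part of the definition in \cite{pt}.

Call a formula $\theta(x)$ with parameters {\em small} if it is not in $\p$.
Let $\cl(B)$ be the set of elements that satisfy some small formula over $B$. A
{\em Morley sequence} is a sequence $(a_i)$ with
$a_i \notin \cl(\{a_j : j < i\})$ for all $i$. The type $\p$ is
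{\em symmetric} if its Morley sequences are totally indiscernible.

\begin{fact}[{\cite[Lemma 3.1]{pt}}]
\label{preg}
If $\p$ is symmetric, then $\cl$ is a pregeometry on $\mathfrak C$.
\end{fact}

The words {\em independent} and {\em basis} will refer to this pregeometry. For
symmetric $\p$, the Morley sequences are just the enumerations of independent
sets. By invariance of $\p$, any two tuples of the same length that are each
independent over $B$ have the same type over $B$.

\begin{lemma}
\label{basis}
Let $\p$ be symmetric and let $M$ be a model with basis $A$.
\begin{enumerate}
\item If $\theta$ is a small formula over $A$, then only countably many
  relations on $\theta(M)$ are $A$-definable.
\item Suppose that $\theta(M)$ is countable for every small $\theta$ over $A$.
  Then $\cl(\bar b) \cap M$ is countable for all $\bar b \in M$. In particular
  $M$ is quasiminimal if it is uncountable.
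\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta$ be over the finite set $A_0 \subseteq A$. An $A$-definable
relation on $\theta(M)$ is given by some $\phi(\bar y, \bar a)$, where $\phi$
is over $A_0$ and $\bar a$ consists of distinct elements of $A \setminus A_0$.
Since $\theta(M) \subseteq \cl(A_0)$, the tuple $\bar a$ is independent over
$A_0 \cup \theta(M)$. Its type over this set therefore depends only on its
length, so the relation depends only on $\phi$.

(2) Take a finite $A_0 \subseteq A$ with $\bar b \in \cl(A_0)$. Then
$\cl(\bar b) \cap M$ is covered by the countably many sets $\theta(M)$ with
$\theta$ small over $A_0$, so it is countable. It contains every
$\bar b$-definable subset of $M$ or else the complement of that subset.
\end{proof}

\section{Arbitrary Theories}

In \cite{hay} a model of cardinality $\aleph_1$ is obtained from pairs of
homogeneous models; Moconja \cite{moconja} also relates strongly regular types
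to the existence of quasiminimal models. A quick route is the omitting types
argument behind Keisler's two cardinal theorem \cite{keisler}. We claim no
novelty for the method of this section.

\begin{theorem}
If $\p$ is $\emptyset$-definable, then $T$ has a quasiminimal model of
cardinality $\aleph_1$.
\end{theorem}

\begin{proof}
Let $M$ be a countable model and $a \models \p|_M$. For each small $\theta$
over $M$ put
$$\Sigma_\theta(x) = \{\theta(x)\} \cup \{x \neq m : m \in M\}.$$
Suppose that a consistent formula $\phi(x, a)$, with $\phi$ over $M$, implies
$\Sigma_\theta$. Let $c$ satisfy it. Then $c \in \cl(M)$, so
$a \models \p|_{Mc}$ and $\phi(c, y) \in \p$. Thus the $M$-definable set
$\{c' : \phi(c', y) \in \p\}$ is nonempty, and it contains some $m \in M$. But
then $\phi(m, a)$ holds, although $\phi(x, a)$ implies $x \neq m$.

By the Omitting Types Theorem some countable model $N \supseteq Ma$ omits every
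$\Sigma_\theta$. So $N$ is a proper extension of $M$ in which no small formula
over $M$ has new solutions. Repeat this $\omega_1$ times, taking unions at
limits. In the union of the chain, each small formula has all its solutions in
one countable member of the chain.
\end{proof}

\section{Theories with Definable Skolem Functions}

Here Lemma \ref{basis} replaces the iterated definable ultrapowers of
\cite{hay}.

\begin{theorem}
If $T$ has definable Skolem functions and $\p$ is symmetric, then $T$ has a
quasiminimal model of every uncountable cardinality $\kappa$.
\end{theorem}

\begin{proof}
Let $A$ be a Morley sequence of length $\kappa$. Then $M = \dcl(A)$ is a model
of cardinality $\kappa$, and $A$ is a basis of $M$ because algebraic formulas
are small. Every singleton in $M$ is $A$-definable. So by Lemma \ref{basis}(1)
the set $\theta(M)$ is countable for each small $\theta$ over $A$, and Lemma
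\ref{basis}(2) applies.
\end{proof}

\section{Stable Theories}
\label{stablesec}

Let $T$ now be stable. We use only two textbook properties of such theories.

\begin{fact}[{\cite[II.2]{shelah}}]
\label{def}
\leavevmode
\begin{enumerate}
\item Types over arbitrary sets are definable: for every tuple $\bar c$, set
  $B$ and $L$-formula $\phi(\bar x, \bar y)$, some formula over $B$ is
  satisfied by the same tuples from $B$ as $\phi(\bar c, \bar y)$.
\item Infinite indiscernible sequences are totally indiscernible. In particular
  $\p$ is symmetric.
\end{enumerate}
\end{fact}

Say that a formula {\em decides} another if it implies either that formula or
its negation.

\begin{definition}
A type $q \in S_1(B)$ is {\em locally isolated} if for each $L$-formula
$\phi(x, \bar y)$, a single formula of $q$ decides $\phi(x, \bar b)$ for all
$\bar b \in B$. A model $M$ is {\em locally constructible} over $A$ if
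$M = A \cup \{c_i : i < \lambda\}$, where the type of each $c_i$ over
$A_i = A \cup \{c_j : j < i\}$ is locally isolated.
\end{definition}

It makes no difference to allow parameters from $B$ in $\phi$. These notions
and the next lemma go back to Lachlan \cite{lachlan} and Shelah
\cite[IV]{shelah}. We include the usual proof.

\begin{lemma}
\label{exist}
Over every infinite set $A$ there is a locally constructible model of
cardinality $|A|$.
\end{lemma}

\begin{proof}
Fix a set $B$ and an $L$-formula $\phi(x, \bar y)$. Every consistent formula
over $B$ has a consistent strengthening over $B$ that decides all
$\phi(x, \bar b)$ with $\bar b \in B$. Otherwise we could split it indefinitely
by instances of $\phi$, obtaining a binary tree and hence $2^{\aleph_0}$
$\phi$-types over a countable set. This is impossible by Fact \ref{def}(1).
Treating the countably many $\phi$ in turn and applying compactness, we see
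that every consistent formula over $B$ lies in a locally isolated type.

Now list the consistent formulas in $x$ over $A$. Realise them one at a time,
each by an element whose type over $A$ and the previous choices is locally
isolated. Do the same for the resulting set, and so on $\omega$ times. The
union is a model by the Tarski--Vaught test.
\end{proof}

The following proposition takes the place of independent systems. It does not
mention $\p$.

\begin{proposition}
\label{key}
Let $M$ be locally constructible over $A$ and let $P \subseteq M$ be
$A$-definable. If only countably many relations on $P$ are $A$-definable, then
$P$ is countable.
\end{proposition}

\begin{proof}
Let $c_i$ and $A_i$ be as in the definition, so that $M = A_\lambda$. For an
$L$-formula $\phi(\bar y, \bar z)$ and $\bar b \in M$ write
$$\phi[\bar b] = \{\bar m \in P^{|\bar y|} : M \models \phi(\bar m, \bar b)\}.$$
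Let $\D_i = \{\phi[\bar b] : \phi \in L,\ \bar b \in A_i\}$ be the set of
$A_i$-definable relations on $P$. We show that every $\D_i$ is countable. This
suffices, as $\D_\lambda$ contains all singletons of $P$. Suppose that $\delta$
is least with $\D_\delta$ uncountable. By hypothesis $\delta > 0$.

\medskip\noindent
{\em Case 1: $\delta = i + 1$.} By Fact \ref{def}(1) and the countability of
$L$, there is a countable $E \subseteq P$ such that $\tp(c_i / A_i \cup P)$ is
definable over $A_i \cup E$. So every member of $\D_{i+1}$ is definable over
$A_i \cup E$, that is, it has the form $\{\bar m : (\bar m, \bar e) \in R\}$
with $R \in \D_i$ and $\bar e \in E$. There are only countably many such sets,
a contradiction.

\medskip\noindent
{\em Case 2: $\delta$ is a limit.} Since
$\D_\delta = \bigcup_{i < \delta} \D_i$, the cofinality of $\delta$ is
uncountable. Given $L$-formulas $\phi, \chi$ and a relation $S$ on $P$, call
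$\bar b$ a {\em witness} for $(\phi, \chi, S)$ if
$\phi[\bar b] = \chi[\bar e]$ for some $\bar e \in S$. There is
$\alpha < \delta$ such that
\begin{itemize}
\item[$(*)$] if $S \in \D_\alpha$ and $(\phi, \chi, S)$ has a witness in
  $A_\delta$, then it has one in $A_\alpha$.
\end{itemize}
Indeed, for $\alpha_n < \delta$ there are only countably many triples with
$S \in \D_{\alpha_n}$. So those with a witness in $A_\delta$ all have one in
$A_{\alpha_{n+1}}$, for some $\alpha_n < \alpha_{n+1} < \delta$. Start with
$\alpha_0 = 0$ and let $\alpha = \sup_n \alpha_n$.

Let $i$ be least with $\D_{i+1} \not\subseteq \D_\alpha$. Then
$\alpha \le i < \delta$ and $\D_i = \D_\alpha$. Choose $\phi$ and
$\bar b \in A_i$ with
$$\phi[c_i \bar b] \notin \D_\alpha.$$
As $\tp(c_i \bar b / P)$ is definable, $\phi[c_i \bar b] = \chi[\bar e]$ for
some $L$-formula $\chi$ and $\bar e \in P$. The equation
$\phi[x \bar b] = \phi[\bar z]$ is a first order condition on $x, \bar z$ with
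parameters in $A_i$. So by local isolation some $\psi(x) \in \tp(c_i / A_i)$
decides $\phi[x \bar b] = \phi[\bar b']$ for every $\bar b' \in A_i$. Put
$$S = \{\bar e' \in P^{|\bar e|} :
  M \models \exists x\, (\psi(x) \land \phi[x \bar b] = \chi[\bar e'])\}.$$
This relation is $A_i$-definable, so $S \in \D_i = \D_\alpha$. The tuple
$c_i \bar b$ is a witness for $(\phi, \chi, S)$, and $(*)$ gives a witness
$\bar b' \in A_\alpha$. By the definition of $S$, the formula $\psi(x)$ is then
consistent with $\phi[x \bar b] = \phi[\bar b']$, and hence implies it.
Therefore $\phi[c_i \bar b] = \phi[\bar b'] \in \D_\alpha$, a contradiction.
\end{proof}

\begin{theorem}
\label{stable}
Let $T$ be stable and $\p$ strongly regular. Every locally constructible model
$M$ over an uncountable Morley sequence $A$ in $\p$ is quasiminimal. Hence $T$
has a quasiminimal model of every uncountable cardinality.
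\end{theorem}

\begin{proof}
We first check that $A$ is a basis of $M$. If not, let $i$ be least with
$c_i \notin \cl(A)$. Then $A_i \subseteq \cl(A)$ and $c_i \models \p|_{A_i}$.
Let $\psi \in \p|_{A_i}$ decide $x = b$ for all $b \in A_i$. Its parameters lie
in the closure of a finite subset of $A$, and any $a \in A$ outside that subset
satisfies $\psi$. So $\psi$ implies $x = a$, which gives $c_i \in A$, a
contradiction.

By Lemma \ref{basis}(1) and Proposition \ref{key}, the set $\theta(M)$ is
countable for every small $\theta$ over $A$. By Lemma \ref{basis}(2), $M$ is
quasiminimal. The last assertion follows from Lemma \ref{exist}.
\end{proof}

\section{$\omega$-stable Theories}

Let $T$ now be $\omega$-stable. As in \cite{hay}, we assume that $T$ eliminates
quantifiers and that $\p|_B$ is non-isolated for every finite $B$, hence for
every $B$. Being definable and $\emptyset$-invariant, $\p$ is
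$\emptyset$-definable. We use the following standard results.

\begin{fact}[{\cite{shelah-prime}, \cite[Sections 6.3, 6.4]{marker}}]
\label{prime}
Prime models exist over every set $B$ and are constructible over $B$, so in
particular locally constructible. A model containing $B$ is prime over $B$ if
and only if it is atomic over $B$ and contains no uncountable $B$-indiscernible
set. Every type over a model is definable over a finite subset of that model.
\end{fact}

We take Zilber's notion \cite{zilber} in the form used in \cite{hay}, which
omits the excellence axiom shown to be redundant in \cite{bhhkk}. Partial
embeddings are the partial maps preserving quantifier free formulas.

\begin{definition}
A class $\mathcal C$ of structures $H$, each equipped with a pregeometry
$\cl_H$, is {\em quasiminimal excellent} if the following hold for all
$H, H' \in \mathcal C$. In (4) and (5), $g : G \to G'$ is any isomorphism
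between subsets of $H$ and $H'$ that are countable and closed, or empty.
\begin{enumerate}
\item Isomorphic copies of $(H, \cl_H)$ belong to $\mathcal C$.
\item $H$ and $H'$ agree on quantifier free sentences.
\item Finite subsets of $H$ have countable closure. Closed subsets of $H$ are
  substructures and, with the induced pregeometry, belong to $\mathcal C$.
  Partial embeddings from $H$ to $H'$ preserve the relation $y \in \cl(X)$ and
  its negation.
\item If $a \in H \setminus \cl_H(G)$ and $a' \in H' \setminus \cl_{H'}(G')$,
  then $g \cup \{(a, a')\}$ is a partial embedding.
\item If $X \subseteq H$ is finite and $c \in \cl_H(G \cup X)$, then every
  partial embedding $G \cup X \to H'$ extending $g$ can be extended to $c$.
\end{enumerate}
\end{definition}

The main point is that atomicity does not depend on the choice of basis. In
\cite{hay} basis elements are exchanged one at a time by automorphisms. Instead
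we write down the isolating formula.

\begin{lemma}
\label{atomic}
Let the model $H$ be atomic over a basis $A$ and let $B \subseteq H$ be
independent. Then $\cl(B) \cap H$ is atomic over $B$.
\end{lemma}

\begin{proof}
Let $\bar c \in \cl(\bar b) \cap H$, where $\bar b$ enumerates a finite subset
of $B$. If $\bar c' \equiv_{\bar b} \bar c$, then $B \setminus \bar b$ is
independent over both $\bar b \bar c$ and $\bar b \bar c'$, so
$\bar c' \equiv_B \bar c$ by invariance. Thus it suffices to isolate
$\tp(\bar c / \bar b)$.

Choose an $n$-tuple $\bar a$ of distinct elements of $A$ with
$\bar b \in \cl(\bar a)$, and an $L$-formula $\psi(\bar x, \bar y, \bar u)$
such that $\psi(\bar x, \bar y, \bar a)$ isolates
$\tp(\bar c \bar b / \bar a)$. Smallness is a definable condition on
parameters, so we may assume that $\psi(\bar x, \bar y, \bar u)$ implies
$\bar y \in \cl(\bar u)$. After reordering, $\bar a = \bar a_0 \bar a_1$ where
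$\bar b \bar a_0$ is an independent $n$-tuple. By iterating the definition of
$\p$ we get a formula $\chi(\bar x)$ over $\bar b$ which says that
$$\exists \bar u_1\, \psi(\bar x, \bar b, \bar u_0 \bar u_1)
  \text{ holds for } \bar u_0 \text{ independent over } \bar b \bar x.$$
The tuple $\bar c$ satisfies $\chi$, as $\bar a$ shows. If $\bar c'$ satisfies
$\chi$, take $\bar a' = \bar a_0' \bar a_1'$ with
$\psi(\bar c', \bar b, \bar a')$ and $\bar a_0'$ independent over $\bar b$. The
closure of the $n$-tuple $\bar a'$ contains the independent $n$-tuple
$\bar b \bar a_0'$, so $\bar a'$ is independent. Hence $\bar a' \equiv \bar a$,
and so $\bar c' \bar b \bar a' \equiv \bar c \bar b \bar a$. Thus $\chi$
isolates $\tp(\bar c / \bar b)$.
\end{proof}

\begin{theorem}
The class $\mathcal C$ of prime models over Morley sequences in $\p$, with the
pregeometries $\cl_H(X) = \cl(X) \cap H$, is quasiminimal excellent.
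\end{theorem}

\begin{proof}
Partial embeddings are elementary and $\p$ is invariant. This gives (1), (2),
(4) and the last clause of (3). Let $H$ be prime over the Morley sequence $A$.
Since $\p|_A$ is not isolated, $A$ is a basis of $H$. By Lemma \ref{basis} and
Proposition \ref{key}, finite sets have countable closure in $H$.

Let $G \subseteq H$ be closed, with basis $B$. As $\p|_G$ is not isolated,
every consistent formula over $G$ is implied by a consistent small formula over
$G$, whose solutions in $H$ lie in $G$. So $G$ is a model. It is atomic over
$B$ by Lemma \ref{atomic}. The members of a $B$-indiscernible set in $G$ all
lie in the closure of the same finite subset of $B$, so there are countably
many of them. By Fact \ref{prime}, $G$ is prime over $B$. This proves (3).

For (5) it is enough to show that $\tp(c / GX)$ is isolated, since its image is
then realised in $H'$. Let $B$ be a basis of $G$ and let $\tp(Xc / G)$ be
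definable over $\bar e \in G$. (If $G$ is empty, so are $B$ and $\bar e$.) We
claim that $\tp(Xc / B \bar e) \vdash \tp(Xc / G)$. For empty $G$ this is
trivial. Otherwise let $\bar m \in G$, and let $\phi(\bar x, \bar z)$ have
definition $d\phi(\bar z, \bar e)$. Choose a small $\theta$ over $B$ satisfied
by all coordinates of $\bar m$. As $\theta(H) \subseteq G$, the formula
$$\forall \bar z\, \Big(\bigwedge_j \theta(z_j) \to
  \big(\phi(\bar x, \bar z) \leftrightarrow d\phi(\bar z, \bar e)\big)\Big)$$
belongs to $\tp(Xc / B \bar e)$, and it decides $\phi(\bar x, \bar m)$. This
proves the claim.

It follows that $\tp(c / B \bar e X) \vdash \tp(c / GX)$. Extend $B$ by
elements of $X$ to a basis $B'$ of $G \cup X$. By Lemma \ref{atomic} the type
$\tp(\bar e X c / B')$ is isolated. Hence so is $\tp(c / B \bar e X)$, and
therefore so is $\tp(c / GX)$.
\end{proof}

\section{Conclusion}

In Proposition \ref{key} the construction is not adapted to the set $P$. This
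is why one model deals with all the small sets at once, however many there are.
The ingredients of its proof have familiar relatives. Describing relations on
$P$ by parameters from $P$ is basic to classification over a predicate
\cite{ps}, and the conclusion is a local analogue of Shelah's theorem that prime
models of $\omega$-stable theories contain no uncountable indiscernible set over
their base \cite{shelah-prime}. We do not know of an earlier source for the
proposition itself or for the first assertion of Theorem \ref{stable}.

\end{document}
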